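\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\tw{\mathop{\rm tw}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Ramsey Number $R_k(k+1,k+1)$ Exceeds a Tower of Height $0.526k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $R_k(k+1,k+1)>\tw_h(2)$ for $h=\frac{10}{19}k-O(\log^*k)$, where $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. The best previous lower bound was a tower of height $k/2-O(1)$.
\end{abstract}

\section{Introduction}

Write $R_k(l,m)$ for the least $N$ such that every red--blue coloring of the $k$-subsets of $[N]$ has a red $l$-set or a blue $m$-set. We study the smallest nontrivial case, $l=m=k+1$.

Erd\H os and Rado \cite{ER} gave an upper bound that is a tower of height about $k$. For larger cliques, lower bounds of nearly the same height come from the stepping-up lemma of Erd\H os and Hajnal \cite{EHR}. The known versions of that lemma, including those in \cite{CFS,Ly}, do not reach cliques of size $k+1$.

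The first tower lower bound is due to Pudl\'ak, R\"odl and Wesley \cite{PRW}. Let $s(l)$ be the largest $N$ for which the shift graph on the $l$-subsets of $[N]$ is 3-colorable. It is a tower of height $l-O(1)$. Using an idea from \cite{PR}, they cut a $k$-set into four blocks and proved $R_k(k+1,k+1)\ge s(\lfloor k/4\rfloor)$. They conjectured that the height is at least $k-O(1)$. Bai, Du, Hu, Liu and Wang \cite{BDHLW} then showed that two blocks suffice:
\[
R_k(k+1,k+1)>s(\lfloor k/2\rfloor-2).
\]

One block cannot be enough, because large shift graphs contain odd cycles. So $k/2$ is the limit for disjoint blocks that are colored separately. In this paper we pass this limit and obtain height $\frac{10}{19}k-O(\log^*k)$. The conjecture of \cite{PRW} remains open.

For a tower of height $h>k/2$, the two blocks have to overlap. This does no harm when the middle of the $k$-set is regular in a suitable sense. Otherwise the middle contains a defect, and the position of the defect can replace one block. The other block has to avoid the defect, and there may be no room for it on either side. The key lemma says that two blocks of total length $3h/2$ can jointly do the work of one block of length $h$. The rest of the proof joins the colorings used in these different situations.

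\section{Preliminaries}

Colors are elements of $\mathbb Z_2$. For $Y=\{y_1<\dots<y_{k+1}\}$ we put $Y_s=Y\setminus\{y_s\}$. \emph{Bounded} means bounded by an absolute constant. Throughout, $N=\tw_h(2)$ and $e\le h$ is a parameter.

\paragraph{Iterated differences.}
Let $x\ne y$ be integers written with the same number of binary digits, numbered from $0$ starting at the most significant one. Let $i$ be the first digit where they differ, and put $\partial(x,y)=2i+y_i$. Then $\partial(x,y)\ne\partial(y,z)$ whenever $x\neq y\neq z$. This is the map used in \cite{EHR} and by Cole and Vishkin \cite{CV}.

If consecutive terms of a sequence $z$ are distinct, the same holds for $Dz=(\partial(z_1,z_2),\partial(z_2,z_3),\dots)$. We write the terms of $D^tz$ with $M_t$ digits, where
\[
M_0=2\lceil\log_2(N+1)\rceil,\qquad M_{t+1}=2\lceil\log_2(4M_t^5)\rceil .
\]
By induction $M_t\le100\tw_{h-1-t}(2)$ for $t\le h-2$, and hence $M_h\le200$. So $\phi=D^h$, applied to increasing $(h+1)$-tuples, is a proper coloring of the shift graph with a bounded number of colors.

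An increasing sequence $z$ with at least $e+3$ terms is \emph{clean} if $z,Dz,\dots,D^ez$ are all monotone. Clearly $z$ is clean if and only if all its intervals of length $e+3$ are clean.

\begin{lemma}\label{clean}
Let $z$ be clean. Then its subsequences with at least $e+3$ terms are clean. Moreover, there is $L\in\{0,\dots,e\}$ such that the value of $D^e$ on a subsequence of length $e+1$ depends only on its $(L+1)$-st term.
\end{lemma}

\begin{proof}
If $v$ is monotone and $a<b$, then $\partial(v_a,v_b)$ is the minimum of $(Dv)_a,\dots,(Dv)_{b-1}$. Take the subsequence of $v$ with indices $s_1<\dots<s_n$ and apply $D$. If $Dv$ increases, we get the subsequence of $Dv$ with indices $s_1,\dots,s_{n-1}$. If $Dv$ decreases, we get the one with indices $s_2-1,\dots,s_n-1$. Iterate this, and let $L$ be the number of decreasing sequences among $Dz,\dots,D^ez$.
\end{proof}

\paragraph{Local rules.}
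A \emph{line} is a directed path whose points carry labels from a set of size at most $\tw_4(k)$. A rule is \emph{local} if it is translation invariant and its output at a point depends only on the labels within distance $O(\log^*k)$. Our lines are much longer than this, and all statements about them refer to points far from their ends. We may replace each label by the list of labels within distance $O(\log^*k)$.

Linial \cite{Li} showed that a graph of maximum degree $\Delta$ with a given proper $Q$-coloring can be properly recolored with $O(\Delta^2)$ colors, so that each new color depends only on a neighborhood of radius $O(\log^*Q)$. Going through the new color classes greedily gives the following.

\begin{lemma}\label{mis}
Let $T$ be bounded. Let $A$ be a locally defined set of points such that any two points of $A$ at distance at most $T$ have different labels. Then a local rule selects a maximal subset of $A$ with all distances greater than $T$.
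\end{lemma}

For $T=1$ we call the selected subset a \emph{net}. Along consecutive points of $A$, the indicator of a net contains neither $11$ nor $000$.

\paragraph{Walls.}
A point is a \emph{wall} of a coloring $f$ of a line if it has the same color as its successor. We write $f\to g$ if no point where $f\neq g$ is a wall of $g$. We write $f\Rightarrow g$ if there is a chain $f\to\dots\to g$ of bounded length consisting of local colorings.

The \emph{surplus} of $f$ over $g$ on an interval $[s,t)$ is the number of walls of $f$ in it minus the number of walls of $g$ in it. It is odd exactly when $f=g$ holds at just one of $s$ and $t$. A point $t$ is a \emph{$K$-cut} if $f(t)=g(t)$ and the surplus on $[s,t)$ is nonnegative for all $s$ with $t-K\le s<t$.

\begin{lemma}\label{walls}
Let $f,g$ be local colorings. Each of the following implies $f\Rightarrow g$.
\begin{enumerate}
\item[(a)] Every wall of $g$ is a wall of $f$, and the walls of $g$ at which $f\ne g$ form runs of bounded length.
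\item[(b)] For some bounded $K$, any $K$ consecutive points contain a $K$-cut.
\end{enumerate}
Condition (b) holds if, for some bounded $K'$, the surplus on every interval of length $\ell$ is at least $\ell/K'-K'$.
\end{lemma}

\begin{proof}
(a) In each of these runs, change the points one at a time, starting with the first. A point just changed differs from its successor, which still has its old color. Then change all remaining points with $f\neq g$ at once. They are not walls of $g$.

(b) We treat all intervals between consecutive cuts $s<t$ in parallel. Let $x$ be the first point of such an interval where $f\ne g$. The surplus on $[x,t)$ is odd and nonnegative, so it is positive. Let $y$ be the first wall of $f$ in $[x,t)$, and change the colors of $x,\dots,y$. This is a step $\to$. For $x\le x'\le y$ the surplus on $[x',t)$ was positive and drops by one, and for $x'>y$ it is unchanged. So we can repeat, and at most $K$ steps are needed.

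For the last statement, the running surplus changes by at most one at each point and reaches new maxima at bounded intervals. Every second new maximum is a cut.
\end{proof}

\paragraph{Counters.}
A \emph{counter} is a map $\sigma$ from a line to $\mathbb Z_4$ that increases by $1$ or $2$ at each step. Put $\langle0\rangle=\langle1\rangle=0$ and $\langle2\rangle=\langle3\rangle=1$, so that $\langle1-x\rangle=\langle x\rangle$. A counter can pass between any two prescribed values in any number $\ell\ge3$ of steps. We also have
\begin{equation}\label{three}
\langle x\rangle,\ \langle x+a\rangle,\ \langle x+a+b\rangle\ \text{ are not all equal when } a,b\in\{1,2\}.
\end{equation}
In particular, $\langle\sigma\rangle$ has no two consecutive walls. For us, (\ref{three}) plays the role of the bridges of \cite{PRW} and the bonds of \cite{BDHLW}.

\begin{theorem}\label{main}
There is a constant $c$ such that for all sufficiently large $k$,
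\[
R_k(k+1,k+1)>\tw_{\lfloor 10k/19-c\log^*k\rfloor}(2).
\]
\end{theorem}

\section{The lower bound}

A $(k+1)$-set can be colored according to its first $k$ elements, so $R_k(k+1,k+1)$ is nondecreasing in $k$. We may therefore assume $k=19e$. Let $\eta$ be a large constant multiple of $\log^*k$, so that all the radii below add up to less than $\eta/10$. Put
\[
h=10e-5\eta,\qquad \alpha=7e-3\eta,\qquad \beta=8e-4\eta .
\]

A set of size $k$ or $k+1$ has a \emph{left sequence} $v$, which lists its elements in increasing order, and a \emph{right sequence} $z$, which lists them in decreasing order. In both, the $\eta$-th term has index $0$. A \emph{state} is a pair $(i,j)$ of a left index and a right index, both close to $0$. Deleting the smallest element increases $i$ by one, in the sense that the new set looks at $(i,j)$ as the old one did at $(i+1,j)$. Deleting the largest element increases $j$ in the same sense.

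We shall use two kinds of labels.
\begin{itemize}
\item \emph{Left} and \emph{right labels} involve only the first, respectively the last, $10e-3\eta$ elements.
\item \emph{Joint labels} involve only the first $7e-\eta$ and the last $8e-2\eta$ elements.
\end{itemize}

\subsection{Joint labels}

The next lemma excludes alternating rectangles of the kind studied by Conlon, Fox, Lee and Sudakov \cite{CFLS}. We need a number of colors that is polynomial in $M$.

\begin{lemma}\label{rect}
There is a map $\lambda$ from ordered pairs of distinct vectors of $\mathbb F_2^M$ to a set of size $2M^4$ such that for all $w$ and all $a,b\neq0$,
\[
\lambda(w,w+a)\ne\lambda(w+b,w+a+b)\quad\text{or}\quad\lambda(w,w+b)\ne\lambda(w+a,w+a+b).
\]
\end{lemma}

\begin{proof}
We build a binary tree of affine subspaces. The root is $\mathbb F_2^M$, and each node is split into two parallel hyperplanes until only points remain. For $a\ne0$, let $Z_d(a)$ be the number of nodes at depth $d$ that are invariant under translation by $a$.

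Split the nodes at depth $d$ independently at random. An invariant node has two invariant children with probability at most $1/2$, and none otherwise. By Hoeffding's inequality,
\[
Z_{d+1}(a)\le Z_d(a)+2\sqrt{MZ_d(a)}
\]
fails with probability less than $4^{-M}$. So we can choose the splits to make it hold for all $a$. Then $\sqrt{Z_d(a)}\le1+d\sqrt M$, and each $a$ has at most $M^4$ invariant nodes. Fix a list of them.

Let $\lambda(x,y)$ consist of two items: the place of the smallest node containing $x$ and $y$ in the list of $x+y$, and the child of this node that contains $x$. Let $A$ be this node for $(w,w+a)$, and let $B$ be the one for $(w,w+b)$. If the first inequality fails, then $w$ and $w+b$ lie in the same child of $A$, so $B\subsetneq A$. If the second fails, then $A\subsetneq B$.
\end{proof}

The following is the key lemma.

\begin{lemma}\label{joint}
There are labels $\tau(i,j)$, depending only on $v_i,\dots,v_{i+\alpha-1}$ and $z_j,\dots,z_{j+\beta-1}$ and taking at most $2^{2^{O(k)}}$ values, such that $\tau$ is not constant on any square $\{i,i+1\}\times\{j,j+1\}$.
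\end{lemma}

\begin{proof}
On distinct strings of length $M_t$ put $\mu=(\partial,\lambda)$, written with $M_{t+1}/2$ digits. On equal strings let $\mu=0$. For words $w$ over $\{1,2,3\}$ define strings $\gamma_w(i,j)$ of length $M_{|w|}$, padding with zeros where needed:
\begin{align*}
\gamma_\emptyset(i,j)&=(v_i,z_j), & \gamma_{w1}(i,j)&=\mu(\gamma_w(i,j),\gamma_w(i+1,j)),\\
\gamma_{w3}(i,j)&=(\gamma_{w1}(i,j),\gamma_{w2}(i,j)), & \gamma_{w2}(i,j)&=\mu(\gamma_w(i,j),\gamma_w(i,j+1)).
\end{align*}
Thus $\gamma_w(i,j)$ depends on $v_i,\dots,v_{i+a}$ and $z_j,\dots,z_{j+b}$, where the letters $1,2,3$ contribute $(1,0),(0,1),(1,1)$ to $(a,b)$.

The label $\tau(i,j)$ records the following data, as far as they involve only the permitted terms. For $|w|\le h$ it records at which pairs of adjacent positions $\gamma_w$ takes equal values, with positions counted from $(i,j)$. For $|w|=h$ it records the value $\gamma_w(i,j)$.

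Suppose that $\tau$ is constant on $\{0,1\}^2$, and work inside $v_0,\dots,v_\alpha$ and $z_0,\dots,z_\beta$. An equality of a recorded form then holds either at all positions or at none. We build a word $w$ such that:
\begin{itemize}
\item $\gamma_w$ takes different values at any two adjacent positions;
\item $a+b\le\frac32|w|$;
\item either $\gamma_w(i,j)=A(i)+B(j)$ for some functions $A,B$, or $a+b\le\frac32|w|-\frac12$.
\end{itemize}
The empty word qualifies. Suppose that $w$ qualifies, $|w|<h$, $a\le\alpha-2$ and $b\le\beta-2$. By the property of $\partial$, the function $\gamma_{w1}$ changes at every step in $i$, and $\gamma_{w2}$ changes at every step in $j$. If $\gamma_{w1}$ also changes with $j$, take $w1$. If $\gamma_{w2}$ also changes with $i$, take $w2$.

Otherwise $\gamma_{w1}$ depends only on $i$ and $\gamma_{w2}$ only on $j$. By Lemma~\ref{rect}, $\gamma_w$ is then not of the form $A(i)+B(j)$, so $a+b\le\frac32|w|-\frac12$. Since $\gamma_{w3}$ is of that form, $w3$ qualifies.

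If we reach $|w|=h$, the recorded values of $\gamma_w$ give a contradiction. If we stop earlier, say with $a=\alpha-1$, append the letter $2$ until $|w|=h$. The resulting function still changes with $j$, and
\[
b\le\tfrac32h-\alpha+1\le\beta-1 .
\]
So its values at $(0,0)$ and $(0,1)$ are recorded and different, which is again a contradiction. The case $b=\beta-1$ is symmetric.
\end{proof}

\subsection{Left and right labels}

The right label $\theta_j$ is the list of the values of $\phi$ on the $(h+1)$-subsets of $\{z_j,\dots,z_{j+h+1}\}$. Left labels are defined in the same way from $v$. We need a counter whose coloring has many walls. This is impossible where the labels have a short period, but there a deletion destroys the period. The choice of boundaries below is a finite form of Krieger's marker lemma \cite{Kr}.

\begin{lemma}\label{side}
Local rules on the line of right labels define a counter $\sigma_R$ and a partition into \emph{long blocks}, of length $101$ to $400$, and \emph{short blocks}, of length $2$ or $3$. With $c_R=\langle\sigma_R\rangle$, they have the following properties.
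\begin{enumerate}
\item[(a)] On a long block of length $\ell$, $c_R$ has at least $(\ell-3)/2$ walls.
\item[(b)] If $0$ lies in a short block, then one of the last $10e-3\eta$ elements can be deleted so that, for the new set, $0$ lies in a long block and $c_R(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j=\phi(\{z_j,\dots,z_{j+h}\})$ and $\Pi=(10^5)!$. We choose the first points of the blocks, called boundaries, in three rounds.

Let $A=\{j: w_j\ne w_{j+\Pi}\}$. Two points of $A$ at distance at most $10^5$ have different words $w_j\dots w_{j+\Pi}$. By Lemma~\ref{mis}, choose a maximal subset of $A$ with distances greater than $10^5$. For each chosen $x$, make the points $x+101s$, $0\le s\le100$, boundaries. This round looks only at $w$. Let $R$ exceed its radius by $\Pi+10^6$.

Call $j$ \emph{periodic} if $\theta$ has a period $q\le100$ on $[j-R,j+R]$. Two nonperiodic points at distance at most $100$ have different lists of labels within distance $R$. Add a maximal set of nonperiodic points at distance more than $100$ from each other and from the earlier boundaries.

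Each gap of length at most $400$ is now a long block. From a longer gap, cut off a long block of length $101$ at each end. The remaining points are periodic, and we split them into short blocks using a net.

On a block of length $\ell$, let $\sigma_R$ start at $0$, take $(-\ell\bmod4)$ steps of size $2$, and then take steps of size $1$. It is then $0$ at the next boundary, and (a) follows.

For (b), let $0$ be periodic with period $q$. Let $w^t$ be the word $w$ for the set with $z_t$ deleted. The value $w^t_j$ is determined by $\theta_j$ and $t-j$. Hence $w^{t+q}_{j+q}=w^t_j$ whenever $j,j+q\in[-R,R]$.

If $w^t_0=w^t_\Pi$ for all $t$, then $w^t_0=w^{t-\Pi}_0$ for all $t$. This is impossible, because $w^t_0=w_1$ for $t\le0$ and $w_0^t=w_0\neq w_1$ for $t>h$. So for some $0<t\le h+\Pi$, the point $0$ belongs to the set $A$ of $w^t$. The first round for $w^t$ then chooses a point $x$ with $|x|\le10^5$. Since $101$ is prime, some $x'=x+101s$ with $0\le s<100$ is divisible by $q$. Deleting $z_{t-x'}$ instead of $z_t$ translates the word by $-x'$. Now $0$ is the first point of a block of length $101$.
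\end{proof}

Define $\sigma_L$ and $c_L$ from the left labels in the same way.

\subsection{Passing from the right side to the left side}

Let $\rho=O(\log^*k)$ be larger than a large absolute constant and than twice the radius of the rule for nets. Distances between states are taken in the maximum norm. A state is \emph{R-quiet} if $\tau(i',j')=\tau(i',j'+1)$ for all $(i',j')$ within distance $\rho$. It is \emph{L-quiet} if the same holds for steps in $i$.

Near an R-quiet state, $\tau$ does not depend on $j$, so by Lemma~\ref{joint} it changes at every step in $i$. There we have a net $I_L$ in the $i$-direction that does not depend on $j$. Similarly, near an L-quiet state we have a net $I_R$ in the $j$-direction that does not depend on $i$. Put
\[
c_\circ=1\ \text{ on R-quiet states in $I_L$ and on L-quiet states in $I_R$},\qquad c_\circ=0\ \text{ elsewhere}.
\]
We use three simple facts, together with their mirror images.
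\begin{enumerate}
\item[(Q1)] An R-quiet state and an L-quiet state are at distance more than $\rho$.
\item[(Q2)] Among $\rho$ consecutive states in either direction, R-quietness changes at most twice. Indeed, the other states form a union of squares of side $2\rho+1$.
\item[(Q3)] Near a state that is not R-quiet, the lists of labels within distance $2\rho$ change at every step in $j$. So nets in the $j$-direction are available there.
\end{enumerate}

\begin{lemma}\label{pass}
There is a sequence of bounded length $c_R,\dots,c_\circ,\dots,c_L$ of local colorings of states with the following properties. The colorings before $c_\circ$ do not use left labels, and those after it do not use right labels. If $f$ is followed by $g$ and $f(0,0)\ne g(0,0)$, then one of the following holds.
\begin{enumerate}
\item[(R)] $g(0,0)$ changes when we delete the last element or, if $g$ comes before $c_\circ$, a suitable one of the last $10e-3\eta$ elements.
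\item[(L)] $f(0,0)$ changes when we delete the first element or, if $f$ comes after $c_\circ$, a suitable one of the first $10e-3\eta$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to get from $c_R$ to $c_\circ$. Let $b=c_R$ on long blocks and $b=1$ on short blocks. By Lemma~\ref{side}(b), the pair $c_R,b$ satisfies (R). We shall define a coloring $g$ with $b\Rightarrow g$ on all lines in the $j$-direction and $c_\circ\Rightarrow g$ on all lines in the $i$-direction. The first chain satisfies (R), and the second, read backwards, satisfies (L). So $c_R,b,\dots,g,\dots,c_\circ$ is as required.

Fix a block $B$ of right indices. Let $W$ be the set of $i$ such that some state $(i',j)$ with $|i'-i|\le1$ and $j\in B$ is not L-quiet. Call a step $i\to i+1$ \emph{marked} if, for some $j\in B$, either one of its ends is an R-quiet state in $I_L$, or exactly one of its ends is L-quiet. For $j\in B$, the coloring $c_\circ(\cdot,j)$ changes only at marked steps, and these have both ends in $W$.

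We define a coloring $\pi$ of $W$ that changes at every marked step. At the ends of steps of the first kind, use the indicator of $I_L$, which is the same for all $j\in B$. Steps of the second kind are far from those by (Q1) and form runs of bounded length by (Q2). Color each such run alternately. On the rest of $W$ use the indicator of a net of $W$, which exists by (Q3). Then $\pi$ has no five equal consecutive values.

For $j\in B$, put $g(i,j)=\pi(i)+j-\min B$ if $i\in W$, and $g(i,j)=c_\circ(i,j)$ otherwise. Steps that enter or leave $W$ are not marked. So in the $i$-direction every wall of $g$ is a wall of $c_\circ$, and Lemma~\ref{walls}(a) gives $c_\circ\Rightarrow g$.

Now fix $i$. On each block, $g$ either alternates or is the indicator of $I_R$. On a long block of length $\ell$ it has at most $\ell/3+2$ walls, while $b$ has at least $\ell/2-3$. Also, $g$ has no five equal consecutive values. So on a stretch of short blocks of total length $\ell$ it has at most $3\ell/4+1$ walls, while $b$ has at least $\ell-1$. Since long blocks have length at least $101$, the surplus of $b$ over $g$ on any interval of length $\ell$ is at least $\ell/20-O(1)$. Lemma~\ref{walls}(b) gives $b\Rightarrow g$.
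\end{proof}

\subsection{The coloring determined by the first defect}

A position $t$ of an ordered set is \emph{bad} if the elements at positions $t,\dots,t+e+2$ exist and form a sequence that is not clean. Put
\[
p=7e,\qquad n_0=8e+2\eta,\qquad n_1=10e+\eta .
\]
Let $m(X)$ be the first bad position of $X$ that is at least $p$, or $\infty$ if there is none.

\begin{lemma}\label{seam}
Let $t\le8e$, and let $m\le\infty$ be the first bad position of $Y$ that is at least $t$.
\begin{enumerate}
\item[(a)] The first such position of $Y_s$ is $m-1$ if $t\le s<m$, and it is $m$ if $s\ge m+e+3$.
\item[(b)] If $m\ge10e+2$, then there is $J$ with $9e<J\le10e+1$ such that $Y_J$ has the same left, right and joint labels as $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $Y$ at positions $t,\dots,m+e+1$ is clean, so (a) follows from Lemma~\ref{clean}.

For (b), take $L$ from Lemma~\ref{clean} for this part and put $J=9e+1+L$. The joint labels are clearly unaffected. A left label is a function of values of $D^e$ on certain $(e+1)$-tuples of elements. Each tuple lies in the first $10e$ positions and spans at most $e+2$ of them. A tuple that changes when we pass from $Y$ to $Y_J$ therefore lies in the clean part. Its $(L+1)$-st term is at a position at most $10e-(e-L)<J$, so that term does not change, and neither does the value of $D^e$.

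For the right labels, compare $Y_J$ with $Y_1$, which has the same right labels as $Y$. They agree at all positions from $J$ on. The relevant tuples start at position $9e+1$ or later, so their $(L+1)$-st terms are at positions at least $J$. The same argument applies.
\end{proof}

Index the colorings of Lemma~\ref{pass} as $c^{(n)}$, $n_0\le n\le n_1$, repeating $c_\circ$ in the middle as often as necessary. Thus $c^{(n)}=c_\circ$ unless $n$ is at bounded distance from $n_0$ or $n_1$. Put $c^{(n)}=c_R$ for $n<n_0$.

For $n\ge n_1$ define $\kappa(n,j)\in\mathbb Z_4$ as follows. Put $\kappa(n_1+t,j)=2n_1-t$ for $0\le t\le3$, and $\kappa(n,j)=1-\sigma_R(j)$ for $n\ge n_1+6$. Fill in the two remaining values of $n$ so that $\kappa$ is a counter along each \emph{diagonal} $(n,j)\to(n-1,j-1)$. Now let
\[
G(n,i,j)=\begin{cases}c^{(n)}(i,j)+n&\text{if } n\le n_1,\\ \langle\sigma_L(i)+\kappa(n,j)\rangle&\text{if } n\ge n_1.\end{cases}
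\]
The two formulas agree at $n=n_1$, and $G$ does not depend on $n$ for $n\ge n_1+6$, including $n=\infty$.

\begin{lemma}\label{base}
If $m=m(Y)>p$, then $Y$ has two $k$-subsets $X$ with $m(X)\ge m-1$ on which $G(m(X),0,0)$ takes different values.
\end{lemma}

\begin{proof}
Let $m\le n_1$. The sets $Y_{m-1}$ and $Y_{m+e+3}$ have their first defects at $m-1$ and $m$. Neither deletion affects the labels used by $c^{(m-1)}$ and $c^{(m)}$. This follows from the choice of $n_0$ and $n_1$: right labels are used only if $m\le n_0+O(1)$, and left labels only if $m\ge n_1-O(1)$.

So the two sets get the colors $c^{(m-1)}(0,0)+m-1$ and $c^{(m)}(0,0)+m$. If these are equal, Lemma~\ref{pass} applies. In case (R), the deletion keeps the defect at $m$ and gives a color different from that of $Y_{m+e+3}$. In case (L), it moves the defect to $m-1$ and gives a color different from that of $Y_{m-1}$.

Let $m>n_1$, and take $J$ from Lemma~\ref{seam}. The sets $Y_{k+1},Y_J,Y_1$ get the colors
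\[
\langle\sigma_L(0)+\kappa(m,1)\rangle,\quad\langle\sigma_L(0)+\kappa(m-1,0)\rangle,\quad\langle\sigma_L(1)+\kappa(m-1,0)\rangle,
\]
where the counters are those of $Y$. By (\ref{three}) these are not all equal.
\end{proof}

\subsection{When a defect leaves}

It remains to deal with $m(Y)=p$. Here deleting $y_1$ makes the first defect jump, possibly a long way. We use the last few positions of the departing defect to interpolate between $c_R$ and $G$.

\begin{lemma}\label{leave}
There are a bounded even number $C$ and local colorings $G_0=G,G_1,\dots,G_C$ with $G_C(n,i,j)=c_R(j)$ and the following properties. They use left labels only for $n>n_1-C$, and they do not depend on $n$ for $n\ge n_1+6$. For all $r\ge1$ and $(n,i,j)$, one of the following holds.
\begin{enumerate}
\item[(i)] $G_r(n,i,j)=G_{r-1}(n,i,j)$.
\item[(ii)] $G_r(n,i,j)=G_{r-1}(n,i-1,j)$, and $G_{r-1}(n,\cdot,\cdot)$ uses only joint labels.
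\item[(iii)] $G_r(n,i,j)\ne G_r(n,i,j-1)$, and either $n\le n_0$ and $G_r(n,\cdot,\cdot)$ uses only right labels, or $n\le n_1$ and it uses only joint labels.
\item[(iv)] $G_r(n,i,j)\ne G_r(n-1,i,j-1)$ and $n>n_0-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first create many walls along the diagonals $(n,i,j)\to(n-1,i,j-1)$. Three ranges of $n$ are treated separately. The boundedly many other values of $n$ are left unchanged.

\emph{The range $n>n_1$.} Let $s\in\{0,1,2,3\}$ represent $\sigma_L(i)$. In step $r\le s$, decrease $\sigma_L+\kappa$ by one for all $n\ge n_1+r$. The result is still a counter on each diagonal, because the increment from $n_1+r$ to $n_1+r-1$ changes from $1$ to $2$. A color changes only where the value was even and has become odd, and such a point is not a wall. So (i) or (iv) holds. Afterwards the coloring equals $c_R(j)$ for $n\ge n_1+6$.

\emph{The range where $c^{(n)}=c_\circ$.} In each of two steps, replace the color of every R-quiet state $(i,j)$ by the minimum of the colors at $(i,j)$ and $(i-1,j)$, where $0<1$. This satisfies (i) or (ii). Each color is now the minimum of $c_\circ+n$ over a set of at most three states, and this set does not depend on $n$. There are three types of states.
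\begin{itemize}
\item Type 1: $c_\circ$ takes both values on this set. The color is $0$.
\item Type 2: the state is L-quiet. The color is $n$ plus the indicator of $I_R$.
\item Type 3: all other states. The color is $n$.
\end{itemize}
Three consecutive R-quiet states in the $i$-direction give type 1. So by (Q3), nets in the $j$-direction are available on type 3. In a third step, take a net among the states $(i,j)$ such that both $(i,j)$ and $(i,j-1)$ have type 3, and change the colors on this net. This satisfies (i) or (iii).

Consider a diagonal. Inside a stretch of type 1, every point is a wall. Inside a stretch of type 2 or 3, there is a wall wherever the indicator of the net changes, which happens at two thirds of the steps at least. By (Q2), the type changes a bounded number of times in $\rho$ consecutive steps. So an interval of length $\ell$ has at least $0.6\ell-O(1)$ walls.

The coloring $c_R$ has at most $\ell/2+1$ walls on an interval of length $\ell$. Hence there is a bounded $K$ such that, on every interval of length $\ell$ of a diagonal within $n_0\le n\le n_1+6$, the surplus over $c_R$ is at least $\ell/10-K$.

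\emph{The range $n\le n_0$.} Here $G=c_R(j)+n$. Direct the lines in the $j$-direction towards smaller $j$. If $f$ has no two consecutive walls, then $f\to f(\cdot-1)+1$, and $f\Rightarrow f+1$ by Lemma~\ref{walls}(a). So by boundedly many steps satisfying (i) or (iii) we reach
\[
c_R\bigl(j-\max(0,\,n-n_0+B)\bigr),\qquad B=2K+2 .
\]
This equals $c_R(j)$ for $n\le n_0-B$, and on each diagonal it is constant for $n_0-B\le n\le n_0$. The surplus on the latter interval is at least $K$, and it is nonnegative on each subinterval.

Now compare the resulting coloring with $c_R(j)$ along a diagonal. The two agree for $n\ge n_1+6$ and for $n\le n_0-B$. By the surplus estimates, all these points are cuts. In between, cuts occur at bounded intervals, as in the last part of Lemma~\ref{walls}. So Lemma~\ref{walls}(b) leads to $c_R(j)$ by steps satisfying (i) or (iv), and these change nothing outside $n_0-B<n<n_1+6$. Finally, repeat the last coloring until $C$ is large and even.
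\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Call a bad position \emph{terminal} if the next $10C$ positions are not bad. A position $t$ close to $p$ is of exactly one of three kinds.
\begin{enumerate}
\item[(A)] None of $t,\dots,t+5C-1$ is bad.
\item[(B)] The position $t-1+r$ is terminal for some $r$ with $1\le r\le2C$. This $r$ is unique.
\item[(C)] Neither (A) nor (B) holds.
\end{enumerate}

We define a partial counter $\sigma$ on these positions. If the first bad position from $t$ on is $t+d$ with $5C\le d\le10C$, put $\sigma(t)=2(p+d)$. If $t$ is of kind (B) with $r=2C$, put $\sigma(t)=0$.

A maximal run of positions of kind (C) is preceded by a position with $d=5C$, has length at least $3C$, and is followed by a position where $\sigma$ has just been defined. Label $t$ by the order types of $x,Dx,\dots,D^ex$, where $x$ is the interval of $e+3+5C$ elements that starts at $t$. If $t$ and $t+1$ have the same label, then $x$ is clean and $t$ is of kind (A). So in each run we can take a net among the positions at distance at least $3$ from the prescribed values. Put $\sigma=0$ on this net. It can then be extended to a counter on the whole run: use the steps $2,2$ or $1,1,2$ between points of the net, and at least three steps at each end. This rule is local, so $\sigma(p)$ and $\sigma(p+1)$ depend only on positions below $8e+\eta$.

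We color a $k$-set $X$ according to the kind of the position $p$. In case (B), let $m'$ be the first bad position after the terminal one. Put
\[
\chi(X)=\begin{cases}
G(m(X),0,0)&\text{in case (A)},\\
G_r(m'-r,\,r,\,-r)+r&\text{in case (B) with } r\le C,\\
c_R(r-2C)&\text{in case (B) with } r\ge C,\\
\langle\sigma(p)+1-\sigma_R(0)\rangle&\text{in case (C)}.
\end{cases}
\]
The two formulas for (B) agree at $r=C$, and the first of them gives the formula for (A) at $r=0$. The formula for (C) holds whenever $\sigma(p)$ is defined.

Let $Y$ be a $(k+1)$-set, and let $J_0=8e+\eta$. In what follows, all labels are those of $Y$.

\emph{Case (A) with $m(Y)>p+5C$.} Apply Lemma~\ref{base}. The two subsets that it provides are of kind (A).

\emph{Case (A) with $m(Y)=p+5C$, and case (C).} The sets $Y_{k+1},Y_{J_0},Y_1$ have the colors
\[
\langle\sigma(p)+1-\sigma_R(1)\rangle,\quad\langle\sigma(p)+1-\sigma_R(0)\rangle,\quad\langle\sigma(p+1)+1-\sigma_R(0)\rangle .
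\]
By (\ref{three}) they are not all equal.

\emph{Case (B) with $r>C$.} The same three sets have the colors $c_R(r-2C+1)$, $c_R(r-2C)$ and $c_R(r-2C-1)$. Again (\ref{three}) applies.

\emph{Case (B) with $r\le C$.} Put $(n,i,j)=(m'-r,\,r,\,1-r)$, so that $\chi(Y_{k+1})=G_r(n,i,j)+r$. In each case of Lemma~\ref{leave} we find a subset of the other color. We apply Lemma~\ref{seam} with $t=p+r$.
\begin{enumerate}
\item[(i)] $\chi(Y_1)=G_{r-1}(n,i,j)+r-1$.
\item[(ii)] $\chi(Y_{p-1})=G_{r-1}(n,i-1,j)+r-1$, because this deletion does not affect the joint labels.
\item[(iii)] $\chi(Y_{m'+e+3})=G_r(n,i,j-1)+r$, because this deletion keeps both defects in place and does not affect the labels used.
\item[(iv)] $\chi(Y_s)=G_r(n-1,i,j-1)+r$, where $s=J_0$ if $n\le n_1-C$ and $s=J$ otherwise. Indeed, this deletion keeps the terminal defect in place and moves the next one to $m'-1$. Deleting $y_{J_0}$ affects only the left labels, which are not used when $n\le n_1-C$. Deleting $y_J$ affects no labels.
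\end{enumerate}

So no $(k+1)$-subset of $[N]$ is monochromatic. Since $N=\tw_h(2)$ and $h=10e-5\eta$, the theorem follows. \qed

\section{Why the two sides have to cooperate}

The following observation explains the role of Lemma~\ref{joint}. Let $S$ and $T$ be disjoint, with $|S|=a\le k$ and $|T|=k+1$. Consider the $k$-sets $P\cup Z$ with $P\subseteq S$ and $Z\subseteq T$. Suppose that the color of $P\cup Z$ is determined by $Z$, and that it is constant when $|P|=a$. Then there is a monochromatic $(k+1)$-set.

To see this, assume that there is none, and that all sets with $|P|=i\ge1$ have one color. Take $|P|=i$ and $|Z|=k-i+1$. The subsets of $P\cup Z$ that omit a point of $Z$ have this color. Those that omit a point of $P$ have a common color, which must be the other one. So the color is constant for $|P|=i-1$ as well. Descending to $i=0$, we find that $T$ is monochromatic.

With $a$ close to $k/2$, this shows that a construction of height well above $k/2$ must prevent two sets from being homogeneous relative to each other, even though each alone contains homogeneous subsets of uniformity $k/2$. Lemma~\ref{joint} is how we do this.

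\section{Conclusions}

The tower height of $R_k(k+1,k+1)$ lies between $(\frac{10}{19}-o(1))k$ and $(1+o(1))k$. We have not been able to prove or disprove the conjecture of \cite{PRW}.

Our constant comes from three constraints. The overlap of the left and right labels requires $e\ge2h-k$. The joint labels must leave room for the defects, which gives $\alpha+\beta\le2k-2h-3e$. Lemma~\ref{joint} requires $\alpha+\beta\ge3h/2$. The second constraint seems wasteful. But even with $\alpha+\beta=k$, the third would stop the method at height $2k/3$. A natural next question is whether the factor $3/2$ in Lemma~\ref{joint} can be lowered.

\end{document}
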